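# The Fefferman–Phong uncertainty principle for all eigenvalues and all admissible vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicola bounded the bottom of the spectrum of a localization operator on a connected Lie group from below by the smallest local average of its Muckenhoupt symbol. He assumed regularity and decay of the window. We remove these assumptions and extend the bound to every eigenvalue: the $n$-th eigenvalue dominates the increasing rearrangement of the local averages, evaluated at exactly $n$ Planck cells. For localized windows the estimate is two-sided, even for singular measures. We also prove an $L^p$ version, with a condition on the window whose exponent is sharp for the Heisenberg group.

## 1. Introduction

### 1.1 Setting

Let $G$ be a connected Lie group with the left-invariant Carnot–Carathéodory distance defined by Hörmander fields $X_1,\dots,X_\ell$. Write $|y|=\operatorname{dist}(e,y)$, and let $B(x,r)=xB_r$ be the open ball. For $S\subset G$ put
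$$S^{+R}=\{x:\operatorname{dist}(x,S)<R\},\qquad S^{-R}=G\setminus(G\setminus S)^{+R}.$$

Let $\pi$ be a square-integrable irreducible unitary representation on $\mathcal H$, and put $V_\psi f(x)=\langle f,\pi(x)\psi\rangle$. A *window* is an admissible unit vector $\phi$. Write $V=V_\phi$ and $K=V\phi$.

Normalize the left Haar measure $m$ so that $V:\mathcal H\to L^2(m)$ is an isometry. Then $m$ counts Planck cells: for the Schrödinger representation it projects to $(2\pi)^{-d}dx\,d\xi$. Define $\Delta$ by $m(Ey)=\Delta(y)m(E)$.

Fix $1\le p<\infty$ and a continuous character $\chi:G\to(0,\infty)$, and let $\mu=\chi\Delta^{-1}m$. For $0<\alpha<1$, the local Muckenhoupt class $\mathcal A_\alpha$ consists of the a.e. positive $w\in L^1_{\rm loc}$ such that
$$E\subset B,\quad \mu(E)\ge(1-\alpha)\mu(B)\quad\Longrightarrow\quad\int_Ew\,d\mu\ge\alpha\int_Bw\,d\mu$$
for all balls $B$ of radius at most $1$.

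Put $\mathcal V=V\mathcal H\cap L^p(\mu)$ and, with $\inf\emptyset=\infty$,
$$I_n(w)=\inf_{\substack{L\subset\mathcal V\\ \dim L=n}}\ \sup_{0\ne F\in L}\frac{\int w|F|^p\,d\mu}{\int|F|^p\,d\mu}.$$
When $p=2$ and $\mu=m$ we write $\lambda_n(w)$. We define $\lambda_n(\nu)$ likewise, with a Radon measure $\nu$ in place of $w\,dm$. These are the min–max values of the localization operator with quadratic form $\int|Vf|^2d\nu$. They list its eigenvalues below the essential spectrum and converge to the bottom of the essential spectrum.

Let $\hat\nu(x)=\nu(B(x,1))/\mu(B(x,1))$, and write $\hat w$ when $d\nu=w\,d\mu$. The increasing rearrangement of $u\ge0$ is
$$u^*(s)=\sup\{t\ge0:\ m(\{u<t\})<s\},\qquad s>0.$$
Note that $u^*(s)\ge\inf u$.

### 1.2 Known results

The main theorem of Nicola [N, Theorem 1.2] states that $I_1(w)\ge c\inf\hat w$ for $w\in\mathcal A_\alpha$, provided that
$$\sum_j\int\chi^{-1/p}|X_jK|\,dm<\infty.\tag{N}$$
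For the Heisenberg group, Schwartz windows and $A_\infty(\mathbb R^{2d})$ symbols, he obtains two-sided bounds for the bottom of the spectrum and of the essential spectrum. Higher eigenvalues and rougher symbols are left open in [N, §1.4]. I know of no later improvement of this theorem.

Higher eigenvalues have been studied for other symbols.

- For indicator functions, the number of eigenvalues above a threshold equals the volume up to a boundary error, under moment conditions on the kernel. See Abreu–Gröchenig–Romero [AGR] and Marceca–Romero–Speckbacher–Valentini [MRSV]. Schroth [S] gives asymptotics along Følner sequences.
- For compact Toeplitz operators on Bergman and Fock spaces, El-Fallah and El Ibbaoui [EE] compare eigenvalues with rearranged averages, under a regularity condition on the rate of decay.

### 1.3 New results

To treat arbitrary weights we use a functional of Molchanov type (compare [MS]):
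$$M_{r,\gamma}w(x)=\inf\Big\{\frac{\int_Ew\,d\mu}{\mu(B(x,r))}:\ E\subset B(x,r),\ \mu(E)\ge(1-\gamma)\mu(B(x,r))\Big\}.$$
Given also $R>0$, put $w^\flat(x)=\inf_{B(x,R)}M_{r,\gamma}w$.

**Theorem 1.** *Let $p=2$ and $\mu=m$, and let $\phi$ be any window.*

*(a) For each $\alpha$ there is $c>0$ such that*
$$\lambda_n(w)\ge c\,\hat w^*(n)\qquad\text{for all }n\ge1\text{ and }w\in\mathcal A_\alpha.$$

*(b) For each $\gamma\in(0,1)$ there are $r,R,c>0$ such that $\lambda_n(w)\ge c\,(w^\flat)^*(n)$ for all $n$ and all Borel functions $w\ge0$.*

*(c) Let $K^\sharp(x)=\sup_{|y|<1}|K(xy)|$. Let $v\ge1$ be a locally bounded Borel function with $\int K^\sharp(v/\Delta)^{1/2}dm<\infty$. Suppose that a Radon measure $\nu$ satisfies, for all $x,y\in G$,*
$$\nu(B(x,2r))\le D\,\nu(B(x,r))\quad(r\le1),\qquad \hat\nu(xy)\le v(y)\hat\nu(x).$$
*Then, with $C=C(\phi,v,D)$,*
$$C^{-1}\hat\nu^*(n)\le\lambda_n(\nu)\le C\,\hat\nu^*(n)\qquad\text{for all }n\ge1.$$
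*The upper bound does not use the doubling condition.*

**Theorem 2.** *Let $1\le p<\infty$, and assume one of the following.*

*(H1) There is an admissible $\psi\neq0$ with $\int\chi^{-1/p}|V_\psi\phi|\,dm<\infty$.*

*(H2) $G$ is unimodular, $\chi=1$, some unit vector $g$ has $V_gg\in L^1$, and either $p\le2$ or $V_g\phi\in L^{p'}$.*

*Then there is $\theta>0$, and for each $\alpha$ a constant $c>0$, such that*
$$I_n(w)\ge c\,\hat w^*(\theta n)\qquad\text{for all }n\ge1\text{ and }w\in\mathcal A_\alpha.$$
*One can take $\theta=1$ if $G$ is non-unimodular or non-amenable, or if (H2) holds and $G$ has polynomial growth. Condition (N) implies (H1).*

Thus Nicola's inequality follows from the case $n=1$. For $(p,\mu)\ne(2,m)$, I do not know whether $\theta=1$ is possible in the cases not listed.

Theorem 1 rests on an eigenvalue count with no error term. If $m(E)<\infty$, the operator $T_E=V^*1_EV$ has trace $m(E)$ and eigenvalues $\tau_j(E)\in[0,1]$.

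**Theorem 3.** *For every window there are $R,\delta>0$ such that every bounded Borel set $\Omega$ satisfies*
$$\#\{j:\tau_j(\Omega^{-R})>1-\delta\}\ \le\ m(\Omega)\ \le\ \#\{j:\tau_j(\Omega^{+R})\ge\delta\}.$$
*The left inequality holds whenever $m(\Omega)<\infty$.*

Section 7 applies Theorem 1 to anti-Wick operators. It also shows that the argument $n$ of the rearrangement and the exponent $p'$ in (H2) are sharp.

## 2. Preliminaries

Constants may always depend on $G$, its metric, $\pi$, $\phi$, $p$ and $\chi$. The metric is proper and geodesic, and $\mu$ is doubling on balls of bounded radius; see [N, §2.1]. Also $\mu(xE)=\chi(x)\Delta(x)^{-1}\mu(E)$.

Put $\rho_yF(x)=F(xy)$ and $u*k(x)=\int u(z)k(z^{-1}x)\,dm(z)$. Since $\rho_y$ multiplies $L^p(\mu)$ norms by $\chi(y)^{-1/p}$, Minkowski's inequality gives
$$\|u*k\|_{L^p(\mu)}\le\|u\|_{L^p(\mu)}\int|k|\,\chi^{1/p}\Delta^{-1}dm.\tag{1}$$

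By Duflo–Moore [DM], the admissible vectors form the domain of a positive injective operator $\mathcal C$ satisfying $\mathcal C\pi(y)=\Delta(y)^{-1/2}\pi(y)\mathcal C$ and
$$\langle V_\psi f,V_{\psi'}f'\rangle_{L^2(m)}=\langle f,f'\rangle\langle\mathcal C\psi',\mathcal C\psi\rangle.\tag{2}$$
With our normalization $\|\mathcal C\phi\|=1$, and $\mathcal C=I$ if $G$ is unimodular. For admissible $\psi$ and $h$, (2) gives
$$V_\psi f*V_{\psi'}h=\langle\mathcal Ch,\mathcal C\psi\rangle\,V_{\psi'}f.\tag{3}$$
The projection $P=VV^*$ is given by $Pu=u*K$, and it commutes with left translations.

Call $G$ *expanding* if there is $\varepsilon_0>0$ such that $m(S^{+1})\ge(1+\varepsilon_0)m(S)$ for all Borel sets $S$.

A non-unimodular group is expanding, since $S^{+1}\supset Sy$ for some $y\in B_1$ with $\Delta(y)>1$. If $G$ is unimodular and not expanding, then for each $\varepsilon>0$ there is $S$ with $0<m(S)<\infty$ and $m(Sy\,\triangle\, S)\le2\varepsilon\, m(S)$ for $y\in B_1$. These are Følner sets, so $G$ is amenable. Hence non-amenable groups are expanding too.

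## 3. A well-localized vector

We use the following theorem of Green [Gr]: *if $G$ is a connected Lie group and $\pi$ is square-integrable and irreducible, then $\ker\pi$ is an open point of the primitive ideal space of $C_r^*(G)$.* It enters only through the next lemma. For the Heisenberg group, the Gaussian satisfies the lemma directly.

**Lemma 4.** *If $G$ is unimodular, there are a unit vector $g$ and $\varepsilon>0$ such that $\int e^{\varepsilon|y|}|V_gg(y)|^2dm(y)<\infty$.*

*Proof.* We use the familiar principle that a spectral gap yields exponential decay.

Let $J$ be the intersection of the primitive ideals of $C_r^*(G)$ other than $\ker\pi$. Then $J\cap\ker\pi=0$, and $\pi(J)\ne0$ by Green's theorem. By (2) and Bessel's inequality, $\pi(a)$ is Hilbert–Schmidt for $a\in C_c(G)$. So $\pi(J)$ is an irreducible $C^*$-algebra of compact operators. Therefore $\pi$ maps $J$ isomorphically onto $\mathcal K(\mathcal H)$.

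Choose a projection $q\in J$ with $\pi(q)$ of rank one, and a self-adjoint $a\in C_c(G)$ with $\|a-q\|<1/4$. The spectrum of $a$ lies in $[-\frac14,\frac14]\cup[\frac34,\frac54]$. Let $q'$ be its spectral projection for the second interval. The image of $a$ modulo $J$ has norm less than $1/4$, so $q'\in J$.

By min–max, $\pi(a)$ has exactly one eigenvalue $\tau$ in the second interval, and it is simple. Let $g$ be a unit eigenvector. Then $\pi(q')=\langle\cdot,g\rangle g$, and injectivity of $\pi$ on $J$ gives $aq'=\tau q'$. Thus $b=a/\tau$ satisfies
$$\|b^{*n}-q'\|\le3^{-n}$$
as operators of left convolution on $L^2(G)$. Let $u\in L^2(G)$ be the image of the function $b$ under $q'$. Then
$$\|b^{*(n+1)}-u\|_2\le3^{-n}\|b\|_2.\tag{4}$$

We claim that $u=V_gg$. Since $J\cong\mathcal K(\mathcal H)$, the representation of $G$ on $\overline{JL^2(G)}$ is a multiple of $\pi$. If $U:\mathcal H\to L^2(G)$ is an intertwiner and $k\in C_c(G)$, then $Uf*k=V_{U^*k^*}f$, where $k^*(x)=\overline{k(x^{-1})}$. Letting $k$ run through an approximate identity, we see that $u$ lies in the closed span of the coefficients $V_\psi f$. Moreover,
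$$\langle u,V_\psi f\rangle=\lim_n\langle\pi(b)^n\psi,f\rangle=\langle\psi,g\rangle\langle g,f\rangle=\langle V_gg,V_\psi f\rangle.$$
This proves the claim.

If $b$ is supported in $B_s$, then (4) gives $\int_{|y|\ge(n+1)s}|V_gg|^2dm\le9^{-n}\|b\|_2^2$. The lemma follows. ∎

## 4. Proof of Theorem 3

Comparing $\operatorname{tr}T_E$ with $\operatorname{tr}T_E^2$ goes back to Landau [L], and Hankel operators are used for this purpose in [MRSV]. We make the boundary error so small that it is absorbed by the volume gained or lost in passing to $\Omega^{\pm2}$.

### Step 1. A special case

Assume that $G$ is expanding, or that $G$ is unimodular and $\int|y||K(y)|^2dm<\infty$. We prove the theorem with $R=2$.

For the left inequality put $S=G\setminus\Omega$ and $E=G\setminus S^{+2}$. For the right inequality put $S=\Omega$ and $E=S^{+2}$. In both cases $W=S^{+2}\setminus S$ has finite measure. We have $m(E)=m(\Omega)-m(W)$ in the first case and $m(E)=m(\Omega)+m(W)$ in the second.

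Writing $\tau_j=\tau_j(E)$, it therefore suffices to find $\delta$, independent of $\Omega$, such that
$$\#\{\tau_j>1-\delta\}\le m(E)+m(W),\qquad\#\{\tau_j\ge\delta\}\ge m(E)-m(W).\tag{5}$$

**The boundary.** Let $\Sigma=\{x:\operatorname{dist}(x,S)=2\}$. Let $Y$ be a maximal $4$-separated subset of $\Sigma$, and put $N=\#Y$. For each $y\in Y$, take the midpoint of a geodesic from $y$ to a nearest point of $\overline S$. The unit balls about these midpoints are disjoint and lie in $W$. Together with the maximality of $Y$, this gives
$$N\,m(B_1)\le m(W),\qquad\Sigma^{+s}\subset\bigcup_{y\in Y}B(y,s+4).\tag{6}$$

Every geodesic from a point of $E$ to a point outside $E$ meets $\Sigma$. Hence
$$x\in E,\ xy\notin E\quad\Longrightarrow\quad\operatorname{dist}(x,\Sigma)\le|y|\ \text{ and }\ \operatorname{dist}(xy,\Sigma)\le|y|.\tag{7}$$

Put $\beta(y)=m(\{x\in E:xy\notin E\})$. If $G$ is expanding, then (6) and (7) give
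$$\beta(y)\le m(E)\le\varepsilon_0^{-1}m(E^{+1}\setminus E)\le\varepsilon_0^{-1}m(B_5)N.$$
If $G$ is unimodular, then $\beta(y_1y_2)\le\beta(y_1)+\beta(y_2)$. Also $\beta(y)\le m(B_6)N$ for $|y|\le1$, by (6) and (7). Subdividing a geodesic gives
$$\beta(y)\le(1+|y|)\,m(B_6)N.$$

Set $\varepsilon=m(B_1)/6$. Under either assumption there is $s>0$, independent of $\Omega$, such that
$$\int_{|y|\ge s}|K(y)|^2\beta(y)\,dm(y)\le\varepsilon N.\tag{8}$$

**Approximation of the Hankel operator.** Let $H=1_{G\setminus E}\,P\,1_E$. Then
$$H^*H=1_EP1_E-(1_EP1_E)^2.$$
The operators $1_EP1_E$ and $T_E$ have the same nonzero eigenvalues. So the nonzero squared singular values of $H$ are the nonzero numbers $\tau_j(1-\tau_j)$.

Computing from the kernel and using (7) and (8),
$$\|H1_{G\setminus\Sigma^{+s}}\|_{HS}^2=\int|K(y)|^2\,m(\{x\in E\setminus\Sigma^{+s}:xy\notin E\})\,dm(y)\le\varepsilon N.$$

The operator $P1_{B_{s+4}}$ is Hilbert–Schmidt. So it lies within Hilbert–Schmidt distance $\sqrt\varepsilon$ of an operator of rank at most $k$, for some $k\ge1$ independent of $\Omega$. By left translation, each $P1_{B(y,s+4)}$ has such an approximant $F_y$.

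Partition $\Sigma^{+s}$ into Borel sets $D_y\subset B(y,s+4)$, $y\in Y$, and put
$$F=\sum_{y\in Y}1_{G\setminus E}\,F_y\,1_{D_y\cap E}.$$
Then $\operatorname{rank}F\le kN$. Squared Hilbert–Schmidt norms add over the disjoint sets $D_y$ and $G\setminus\Sigma^{+s}$, so $\|H-F\|_{HS}^2\le2\varepsilon N$.

By the Schmidt approximation theorem, the sum of all but the $kN$ largest of the numbers $\tau_j(1-\tau_j)$ is at most $2\varepsilon N$. With $\delta=\min\{1/2,\varepsilon/k\}$ we obtain
$$\sum_j\min\{\tau_j(1-\tau_j),\delta\}\le3\varepsilon N\le\tfrac12m(W).$$
Consequently
$$\sum_{\tau_j>1-\delta}(1-\tau_j)\le m(W),\qquad\sum_{\tau_j<\delta}\tau_j\le m(W).$$
Since $\sum\tau_j=m(E)$ and $0\le\tau_j\le1$, this proves (5).

### Step 2. Arbitrary windows

It remains to treat unimodular $G$. Take $g$ from Lemma 4. It gives the same normalization of $m$ as $\phi$.

Step 1 for $g$ provides a subspace of $\mathcal H$ on which
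$$\|1_{S^{+2}}V_gf\|_2\ge\sqrt\delta\,\|f\|.$$
This subspace has codimension at most $m(\Omega)$ if $S=G\setminus\Omega$, and dimension at least $m(\Omega)$ if $S=\Omega$.

By irreducibility there is a finite sum $g'=\sum c_i\pi(y_i)\phi$ with $\|g-g'\|\le\sqrt\delta/2$. It does not depend on $\Omega$. We have $V_{g'}f=\sum\bar c_i\rho_{y_i}Vf$, and $\|V_gf-V_{g'}f\|_2\le\frac12\sqrt\delta\|f\|$ by (2). With $R=2+\max|y_i|$, it follows that on the same subspace
$$\tfrac12\sqrt\delta\,\|f\|\le\|1_{S^{+2}}V_{g'}f\|_2\le\Big(\sum|c_i|\Big)\|1_{S^{+R}}Vf\|_2.$$
The min–max principle now gives both inequalities for $\phi$, with a new $\delta$. ∎

## 5. From counting to weights

In this section $\|F\|$ denotes the norm of $L^p(\mu)$. Put
$$\omega(r)=\sup\{\|\rho_yF-F\|:\ |y|<r,\ F\in\mathcal V,\ \|F\|\le1\}.$$
For $F\in\mathcal V$ define
$$o_r(x)^p=\frac1{\mu(B(x,r))}\int_{B(x,r)}|F(z)-F(x)|^pd\mu(z)=\frac1{\mu(B_r)}\int_{B_r}|F(xy)-F(x)|^pd\mu(y).$$
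By Fubini's theorem, $\|o_r\|\le\omega(r)\|F\|$. Let $\kappa=\sup_{B_1}\chi^{-1}$.

The next lemma replaces the small-scale Poincaré argument of [N].

**Lemma 5.** *Let $r\le1$, and suppose that $M_{r,\gamma}w\ge t>0$ on a Borel set $A$. Then every $F\in\mathcal V$ satisfies*
$$\|1_AF\|\le\Big(\frac\kappa t\int w|F|^pd\mu\Big)^{1/p}+\gamma^{-1/p}\omega(r)\|F\|.$$

*Proof.* By Chebyshev's inequality, $|F(z)-F(x)|\le\gamma^{-1/p}o_r(x)$ on a subset of $B(x,r)$ of relative measure at least $1-\gamma$. Hence, for $x\in A$,
$$t\,\big(|F(x)|-\gamma^{-1/p}o_r(x)\big)_+^p\le\frac1{\mu(B_r)}\int_{B_r}(w|F|^p)(xy)\,d\mu(y).$$
The $\mu$-integral of the right side over $G$ is at most $\kappa\int w|F|^pd\mu$. Now apply the triangle inequality. ∎

**Lemma 6.** *Let $d\nu=w\,d\mu$ with $w\in\mathcal A_\alpha$, or let $\nu$ satisfy the doubling condition of Theorem 1(c). For $0<r\le1$ there is $C$, depending on $r$ and on $\alpha$ or $D$, such that*
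$$\hat\nu(x')\le Ce^{C\operatorname{dist}(x,x')}\,\frac{\nu(B(x,r))}{\mu(B(x,r))}\qquad(x,x'\in G).$$

*Proof.* There are $\varepsilon\in(0,r)$ and $C_0$ such that $\nu(B(z,r))\le C_0\nu(B(z,r-\varepsilon))$ for all $z$. In the first case, choose $\varepsilon$ with $\mu(B_{r-\varepsilon})\ge(1-\alpha)\mu(B_r)$ and take $C_0=1/\alpha$. In the second, take $\varepsilon=r/2$ and $C_0=D$.

Thus $\nu(B(z,r))\le C_0\nu(B(z',r))$ whenever $\operatorname{dist}(z,z')\le\varepsilon$. Cover $B(x',1)$ by a fixed number of balls of radius $r$, and iterate this inequality along geodesics to $x$. Finally,
$$\frac{\mu(B(x,r))}{\mu(B(x',1))}\le(\Delta/\chi)(x^{-1}x'),$$
and a continuous character grows at most exponentially. ∎

We say that **property $(C_\theta)$** holds if there are $R,\delta>0$ such that, for each Borel set $\Omega$ of finite measure,
$$\|1_{(G\setminus\Omega)^{+R}}F\|\ge\delta\|F\|$$
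on some subspace of $\mathcal V$ of codimension at most $m(\Omega)/\theta$.

**Proposition 7.** *Assume $(C_\theta)$ and $\omega(0+)=0$. Given $\gamma\in(0,1)$, choose $r\le1$ with $\gamma^{-1/p}\omega(r)\le\delta/2$. Then every Borel function $w\ge0$ satisfies*
$$I_n(w)\ge\kappa^{-1}(\delta/2)^p\,(w^\flat)^*(\theta n).$$
*In particular, $I_n(w)\ge c(\alpha)\,\hat w^*(\theta n)$ for $w\in\mathcal A_\alpha$.*

*Proof.* Let $0<t<(w^\flat)^*(\theta n)$. The open set
$$\Omega=\{w^\flat<t\}=\{M_{r,\gamma}w<t\}^{+R}$$
has measure less than $\theta n$. On $A=(G\setminus\Omega)^{+R}$ we have $M_{r,\gamma}w\ge t$.

By $(C_\theta)$, every $n$-dimensional subspace of $\mathcal V$ contains some $F\ne0$ with $\|1_AF\|\ge\delta\|F\|$. For this $F$, Lemma 5 gives
$$\int w|F|^pd\mu\ge\kappa^{-1}(\delta/2)^p\,t\,\|F\|^p.$$
This proves the first assertion.

If $w\in\mathcal A_\alpha$, take $\gamma=\alpha$. Then $M_{r,\alpha}w(x)$ is at least $\alpha$ times the average of $w$ over $B(x,r)$. Lemma 6 gives $w^\flat\ge c\hat w$. ∎

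### Proof of Theorem 1

**Parts (a) and (b).** We have $\rho_yVf-Vf=V_{\pi(y)\phi-\phi}f$. So (2) gives
$$\|\rho_yVf-Vf\|_2=\|f\|\,\|\rho_yK-K\|_2.$$
Translation is continuous in $L^2$, so $\omega(0+)=0$ for every window.

The left inequality of Theorem 3 gives $(C_1)$: take the functions $Vf$ with $f$ orthogonal to the eigenvectors counted there. Now apply Proposition 7.

**Part (c), lower bound.** We use the oscillation method of Feichtinger and Gröchenig [FG]. Put
$$k_r(x)=\sup_{|y|<r}|K(xy)-K(x)|,\qquad r\le1.$$
Then $k_r\le2K^\sharp$, and $k_r\to0$ pointwise as $r\to0$. By dominated convergence, $\eta(r)=\int k_r\Delta^{-1/2}dm\to0$.

For $F\in\mathcal V$ let $O=|F|*k_r$. Then $\|O\|\le\eta(r)\|F\|$ by (1). Since $F=F*K$, we have
$$|F(z)|\ge(|F(x)|-O(x))_+\qquad\text{for every }z\in B(x,r).$$
Suppose that $\nu(B(x,r))\ge t'\,m(B_r)$ for all $x\in A$. Square the last inequality, and integrate first over $z\in B(x,r)$ against $\nu$ and then over $x\in A$. This gives
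$$\|1_AF\|\le\Big(\frac1{t'}\int|F|^2d\nu\Big)^{1/2}+\eta(r)\|F\|.\tag{9}$$

Take $R,\delta$ from $(C_1)$ and fix $r$ with $\eta(r)\le\delta/2$. For $0<t<\hat\nu^*(n)$, the set $\Omega=\{\hat\nu<t\}$ has measure less than $n$. By Lemma 6, (9) applies to $A=(G\setminus\Omega)^{+R}$ with $t'=ct$. As in Proposition 7, we conclude that $\lambda_n(\nu)\ge c\delta^2t/4$.

**Part (c), upper bound.** Let $t>\hat\nu^*(n)$. Choose a bounded Borel set $\Omega\subset\{\hat\nu<t\}$ with $m(\Omega)>n-1$. With $R,\delta$ from Theorem 3, put $A=\Omega^{+R}$. On $A$ we have $\hat\nu\le C_1t$, where $C_1=\sup_{B_R}v$.

By Theorem 3, the eigenvectors of $T_A$ with eigenvalue at least $\delta$ span a space of dimension at least $n$. Each $f$ in this space equals $T_Af_1$ with $\|f_1\|\le\|f\|/\delta$. So $Vf=u*K$, where $u=1_AVf_1$.

On $B(x,1)$ we have $|Vf|\le(|u|*K^\sharp)(x)$. Also $\hat\nu(x)\le C_1t\,v(z^{-1}x)$ for $z\in A$. By Fubini's theorem and (1),
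$$\begin{aligned}\int|Vf|^2d\nu&=\frac1{m(B_1)}\int_G\int_{B(x,1)}|Vf|^2\,d\nu\,dm(x)\le\int\hat\nu\,(|u|*K^\sharp)^2dm\\&\le C_1t\,\big\||u|*(K^\sharp v^{1/2})\big\|_2^2\le Ct\|f\|^2.\end{aligned}$$
Thus $\lambda_n(\nu)\le Ct$. ∎

## 6. Proof of Theorem 2

**(N) implies (H1).** Let $\psi=\pi(\exp tX_j)\phi-\phi$, which is admissible. Under (N),
$$V_\psi\phi=\int_0^t\rho_{\exp sX_j}X_jK\,ds\in L^1(\chi^{-1/p}m).$$
The elements $\exp tX_j$ generate $G$. So if all these vectors $\psi$ vanish, then $\pi$ is trivial and $G$ is compact. In that case $\psi=\phi$ works.

It remains to verify the two hypotheses of Proposition 7.

### 6.1 Equicontinuity

**Under (H1).** By irreducibility we may replace $\psi$ by some $\pi(y)\psi$ so that $\langle\mathcal C\psi,\mathcal C\phi\rangle\ne0$. This preserves (H1). By (3), every $F\in\mathcal V$ satisfies $F=F*k$, where $k$ is a fixed multiple of $V_\phi\psi$.

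Since $|V_\phi\psi(y)|=|V_\psi\phi(y^{-1})|$, (H1) says that $k\in L^1(\chi^{1/p}\Delta^{-1}m)$. Right translation is continuous in this space, and $\rho_yF-F=F*(\rho_yk-k)$. So (1) gives $\omega(0+)=0$.

**Under (H2).** Here $\mu=m$. Put $K_g=V_gg$. Given $\psi\ne0$, choose $h=\pi(y)g$ with $\langle h,\psi\rangle\ne0$. By (3),
$$V_gf=V_\psi f*k_\psi\quad(f\in\mathcal H),\qquad k_\psi=V_gh/\langle h,\psi\rangle\in L^1.\tag{10}$$
In particular, (H2) does not depend on which $g$ with $K_g\in L^1$ is used.

Let $q=\min(p,p')$. We claim that
$$\|V_\psi f\|_p\le C\,\|V_gf\|_p\,\|V_\psi g\|_q\qquad(f,\psi\in\mathcal H).\tag{11}$$
For the Heisenberg group, this class of windows is due to Toft [T, Proposition 3.1].

To prove (11), consider the bilinear map $\mathcal B(u,k)=u*K_g*k$. By Young's inequality it is bounded $L^1\times L^1\to L^1$ and $L^\infty\times L^1\to L^\infty$.

For $u,k\in L^2$ we have $u*K_g=V_gf$ and $K_g*k=V_\psi g$, where $f=V_g^*u$ and $\psi=V_g^*k^*$. Since $K_g*K_g=K_g$, (3) gives $\mathcal B(u,k)=V_\psi f$. By (2), $\mathcal B$ is therefore bounded $L^2\times L^2\to L^2$.

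Bilinear Riesz–Thorin interpolation gives boundedness $L^p\times L^q\to L^p$. Taking $u=V_gf$ and $k=V_\psi g$ proves (11).

Next we show that $Vg\in L^q$, or equivalently $V_g\phi\in L^q$. For $p>2$ this is assumed. For $p\le2$ we may suppose $\mathcal V\ne\{0\}$, since otherwise $I_n=\infty$. Then $Vf_0\in L^p$ for some $f_0\ne0$, so $V_{f_0}\phi\in L^p$. By (10) with $\psi=f_0$, we get $V_g\phi\in L^p$.

Now (10) and (11) yield
$$\|Vf\|_p\asymp\|V_gf\|_p,\qquad\|\rho_yVf-Vf\|_p\le C\,\|Vf\|_p\,\|\rho_yVg-Vg\|_q.\tag{12}$$
Hence $\omega(0+)=0$.

### 6.2 Property $(C_\theta)$

**General groups.** Let $D_0=\sup_{r\le1}\mu(B_{3r})/\mu(B_r)$, and fix $r\le1$ with $D_0^{1/p}\omega(2r)\le1/2$.

For an integer $R\ge1$ put $Z=\Omega^{-R}$. Choose a maximal $r$-separated set $\{x_i\}\subset Z$. It has at most $m(Z^{+1})/m(B_{r/2})$ points. Impose on $F\in\mathcal V$ the linear conditions
$$\int_{B(x_i,r)}F\,d\mu=0.$$
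Each $x\in Z$ lies in some $B(x_i,r)$, and then $B(x_i,r)\subset B(x,2r)\subset B(x_i,3r)$. Jensen's inequality gives $|F(x)|^p\le D_0\,o_{2r}(x)^p$. Thus $\|1_ZF\|\le\frac12\|F\|$, and so $\|1_{G\setminus Z}F\|\ge\frac12\|F\|$.

Since $Z^{+R}\subset\Omega$, the choice $R=1$ proves $(C_\theta)$ with $\theta=m(B_{r/2})$.

**Expanding groups.** Here $m(\Omega)\ge m(Z^{+R})\ge(1+\varepsilon_0)^{R-1}m(Z^{+1})$. So a large $R$ gives $(C_1)$.

**Polynomial growth, under (H2).** We use Dixmier's functional calculus argument [D]. Take $g$ from Lemma 4. By the Cauchy–Schwarz inequality and polynomial growth,
$$\Lambda=\int|K_g(y)|e^{\varepsilon|y|}dm(y)<\infty$$
for some $\varepsilon>0$. So §6.1 applies to this $g$.

Put $A=(G\setminus\Omega)^{+2}$ and $T=V_g^*1_{G\setminus A}V_g$. By Step 1 of Section 4, $T$ has at most $m(\Omega)$ eigenvalues above $1-\delta$.

The operator $V_ge^{isT}V_g^*$ has kernel $U_s(x,z)=\langle e^{isT}\pi(z)g,\pi(x)g\rangle$, and $\|U_s(\cdot,z)\|_2=1$. With $P_g=V_gV_g^*$, we have $V_gT^jV_g^*=(P_g1_{G\setminus A})^jP_g$. Expanding the exponential therefore gives
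$$\int|U_s(x,z)|\,e^{\varepsilon\operatorname{dist}(x,z)}dm(x)\le\Lambda e^{\Lambda|s|}.$$
Use the $L^2$ bound where $\operatorname{dist}(x,z)<\Lambda|s|/\varepsilon$, and the last bound elsewhere. We obtain
$$\int|U_s(x,z)|\,dm(x)\le m(B_{\Lambda|s|/\varepsilon})^{1/2}+\Lambda.$$
The right side grows polynomially in $|s|$. The same estimate holds for the integral in $z$, since $U_s(x,z)=\overline{U_{-s}(z,x)}$.

Fix $\zeta\in C_c^\infty(\mathbb R)$ with $\zeta(t)=1/(1-t)$ on $[0,1-\delta]$. By Fourier inversion and Schur's test, $V_g\zeta(T)V_g^*$ is bounded on $L^p$, uniformly in $\Omega$.

Let $Vf\in\mathcal V$, with $f$ orthogonal to the eigenvectors of $T$ with eigenvalue above $1-\delta$. Then
$$f=\zeta(T)(1-T)f=\zeta(T)V_g^*(1_AV_gf).$$
By (12), and then (10) with $\psi=\phi$, for every $R'>0$ we get
$$\|Vf\|_p\le C\|1_AV_gf\|_p\le C\|k_\phi\|_1\|1_{A^{+R'}}Vf\|_p+C\|1_{G\setminus B_{R'}}k_\phi\|_1\|Vf\|_p.$$
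For $R'$ large, independently of $\Omega$, the last term is absorbed. This proves $(C_1)$ and completes the proof of Theorem 2. ∎

**Remark.** For the bound $I_1(w)\ge c\inf\hat w$, Lemmas 5 and 6 with $A=G$ suffice. The constant then depends on $\phi$ only through $\omega$. The gradient bound $\|X_jF\|\le\eta\|F\|$ on which the proof in [N] rests gives $\omega(r)\le C\eta r$ for $r\le1$. So the uniformity in the window obtained from that bound is retained.

## 7. Anti-Wick operators and sharpness

Let $\varphi\in L^2(\mathbb R^d)$ have norm one. For $z=(x,\xi)$ and $h>0$ put
$$\varphi_z^h(y)=h^{-d/4}e^{i\xi y/h}\varphi((y-x)/\sqrt h).$$
For a Radon measure $\nu$ on $\mathbb R^{2d}$, let $\lambda_n(\nu,h)$ be the min–max values of the anti-Wick form $(2\pi h)^{-d}\int|\langle f,\varphi_z^h\rangle|^2d\nu(z)$. Define
$$\Lambda_n(\nu,h)=\sup\Big\{t\ge0:\ \Big|\Big\{z:\frac{\nu(B(z,\sqrt h))}{|B(z,\sqrt h)|}<t\Big\}\Big|<(2\pi h)^d\,n\Big\}.$$

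**Corollary 8.** *Suppose that $\varphi$ is Schwartz and $\nu$ is doubling, or that $\varphi$ is Gaussian and $\nu$ is doubling on balls of radius at most $\sqrt h$. Then*
$$C^{-1}\Lambda_n(\nu,h)\le\lambda_n(\nu,h)\le C\Lambda_n(\nu,h)\qquad(n\ge1),$$
*where $C$ depends only on $d$, $\varphi$ and the doubling constant.*

*If $d\nu=a\,dz$ with $a\in A_\infty(\mathbb R^{2d})$, the lower bound holds for every $\varphi\in L^2$. Its constant depends only on $d$, $\varphi$ and the $A_\infty$ bound of $a$.*

*Proof.* Scaling reduces to $h=1$. Give the reduced Heisenberg group $\mathbb R^{2d}\times\mathbb T$ the Riemannian metric of [N, §2.6], and lift $\nu$ to $\tilde\nu=\nu\otimes dt/2\pi$.

The ball $B((z,t),r)$ projects onto $B(z,r)$. For $r\le2$, its fibres have length at most $Cr$, and length at least $r$ over $B(z,r/2)$. So
$$\tilde\nu(B((z,t),r))\asymp r\,\nu(B(z,r)).$$
Hence $\tilde\nu$ is locally doubling, and its unit averages are comparable to those of $\nu$.

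Apply Theorem 1(c) with $v=C(1+|z|)^C$ in the first case and $v=Ce^{C|z|}$ in the second. The last assertion follows from Theorem 1(a), because local Muckenhoupt weights lift to local Muckenhoupt weights [N, Lemma 2.9]. ∎

**The cell count is sharp.** Take the Gaussian window, $h=1$ and $w=e^{|z|}$. Then $\hat w^*(s)\asymp\exp(\kappa_ds^{1/(2d)})$ for some $\kappa_d>0$, and $\lambda_n(w)\asymp\hat w^*(n)$. So for no $\varepsilon>0$ can the argument $n$ be replaced by $(1+\varepsilon)n$ in the lower bounds of Theorem 1, or by $(1-\varepsilon)n$ in the upper bound.

**The upper bound needs some decay.** Let $w=1+|x|^2$, and suppose $\int|x|^2|\varphi|^2dx=\infty$. By Plancherel's theorem in $\xi$, the form is infinite at every $f\ne0$.

**The exponent in (H2) is sharp.** For the Schrödinger representation with $\chi=1$, Theorem 2 covers every window if $p\le2$. If $p>2$, it covers every window in the modulation space $M^{p'}=\{\phi:V_g\phi\in L^{p'}\}$, where $g$ is a Gaussian.

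**Proposition 9.** *Let $d=1$, $\chi=1$, $p>2$ and $w=\min(1,\xi^2)$. Then $w\in\mathcal A_\alpha$ for some $\alpha$, and $\inf\hat w>0$. However, $I_1(w)=0$ for some window $\phi\in\bigcap_{q>p'}M^q$.*

*Proof.* On each ball of radius at most $1$, the weight $w$ is uniformly comparable to $\xi^2$ or to $1$. With [N, Lemma 2.9], this gives the assertions about $w$.

Let $g_s(x)=(\pi s^2)^{-1/4}e^{-x^2/(2s^2)}$. Gaussian integration gives
$$|V_{g_s}g_t(x,\xi)|=\Big(\frac{2st}{s^2+t^2}\Big)^{1/2}\exp\Big(-\frac{x^2+s^2t^2\xi^2}{2(s^2+t^2)}\Big),$$
and hence
$$\|V_{g_s}g_t\|_q=\Big(\frac2q\Big)^{1/q}\Big(\frac{2st}{s^2+t^2}\Big)^{\frac12-\frac1q}.$$

Put $\beta=\frac12-\frac1p>0$, $s_j=e^{j^2}$, $c_j=j!\,s_j^{-\beta}$ and
$$\phi=\sum_{j\ge1}c_jg_{s_j}.$$
For $q>p'$ we have $\frac1q-\frac12<\beta$, so the series converges in $M^q$, and in particular in $L^2$. Its sum is positive, and normalizing it does not affect $I_1$.

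Write $c_j^{-1}V_\phi g_{s_j}=V_{g_{s_j}}g_{s_j}+e_j$. Then
$$\|e_j\|_p\le C\sum_{i<j}\frac{i!}{j!}+C\sum_{i>j}\frac{i!}{j!}\,e^{-2\beta(i^2-j^2)}.$$
The first sum is $O(1/j)$. The terms of the second are at most $(ie^{-2\beta i})^{i-j}$. So $\|e_j\|_p\to0$.

The norm $\|V_{g_s}g_s\|_p$ is independent of $s$, while $\int w|V_{g_s}g_s|^pdm=O(s^{-2})$. Since $w\le1$, it follows that
$$\frac{\int w|V_\phi g_{s_j}|^pdm}{\int|V_\phi g_{s_j}|^pdm}\longrightarrow0.$$
Thus $I_1(w)=0$. ∎

## References

[AGR] L. D. Abreu, K. Gröchenig, J. L. Romero, *On accumulated spectrograms*, Trans. Amer. Math. Soc. 368 (2016).

[D] J. Dixmier, *Opérateurs de rang fini dans les représentations unitaires*, Publ. Math. IHÉS 6 (1960).

[DM] M. Duflo, C. C. Moore, *On the regular representation of a nonunimodular locally compact group*, J. Funct. Anal. 21 (1976).

[EE] O. El-Fallah, M. El Ibbaoui, *Trace estimates of Toeplitz operators on Bergman spaces and applications to composition operators*, arXiv:2101.12268.

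[FG] H. G. Feichtinger, K. Gröchenig, *Banach spaces related to integrable group representations and their atomic decompositions, I*, J. Funct. Anal. 86 (1989).

[Gr] P. Green, *Square-integrable representations and the dual topology*, J. Funct. Anal. 35 (1980), 279–294.

[L] H. J. Landau, *Necessary density conditions for sampling and interpolation of certain entire functions*, Acta Math. 117 (1967).

[MRSV] F. Marceca, J. L. Romero, M. Speckbacher, L. Valentini, *Spectral deviation of concentration operators on reproducing kernel Hilbert spaces*, arXiv:2603.10813.

[MS] V. Maz'ya, M. Shubin, *Discreteness of spectrum and positivity criteria for Schrödinger operators*, Ann. of Math. 162 (2005).

[N] F. Nicola, *The Fefferman–Phong uncertainty principle for representations of Lie groups and applications*, arXiv:2402.03250.

[S] F. Schroth, *Eigenvalue accumulation for operator convolutions on locally compact groups*, arXiv:2603.08141.

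[T] J. Toft, *Twisted convolution, pseudo-differential operators and Fourier modulation spaces*, arXiv:0811.0519.
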